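\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Dominating sets and the convergence\\ of cycle matroids of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Borb\'enyi, Lov\'asz and T\'oth proved that if a graph sequence tends
to a positive graphon, then its cycle matroids are quotient-convergent, with a
limit that is the same for all such graphons. We give a short proof from the
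definitions. It rests on the fact that in every red--blue edge-coloring of such
a graph, one of the two colors has a small dominating set.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Quotient-convergence of submodular setfunctions was introduced by B\'erczi,
Borb\'enyi, Lov\'asz and T\'oth~\cite{BBLTconv}, who studied it for cycle
matroids of bounded-degree graphs in~\cite{BBLTgraphing}. For dense graphs, they
proved in~\cite[Theorem~5.2]{BBLTseq} that convergence to a positive graphon
forces the cycle matroids to converge, always to the same limit. Their proof,
the only one we know of, passes to the cut norm and uses the Counting Lemma. It
then classifies nodes by the colors in which they lie in large components,
discards the small classes, and compares pairs of graphs through a hierarchy of
constants.

The purpose of this note is to give a simpler proof, found in
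Section~\ref{sec:dense}. We keep one construction from~\cite{BBLTseq}: pack a
large graph with copies of a fixed edge-colored graph, and color the remaining
edges from pairwise intersecting lists. Our lists, however, come from a
domination statement about just two colors, so neither component sizes nor
classes of nodes appear, and a single set of nodes accounts for the whole error.
The limit is written down in advance, so its independence of the graphon needs
no separate argument. Finally, no theorem of graph limit theory is used. As a
warm-up, Section~\ref{sec:linear} applies the same scheme to finite linear
spaces.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Definitions}

A {\it $k$-coloring} of a finite set $E$ is any map $c\colon E\to[k]$. For a
setfunction $\varphi\colon 2^E\to[0,1]$, the {\it quotient} $\varphi/c$ is given
by $(\varphi/c)(A)=\varphi(c^{-1}(A))$ for $A\subseteq[k]$. The quotients by all
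$k$-colorings form a subset $Q_k(\varphi)$ of the cube $[0,1]^{2^k}$, which we
equip with the $\ell^\infty$ norm $\|\cdot\|$. A sequence
$(\varphi_n\colon n\in\bbZ_+)$ is {\it quotient-convergent} if the sets
$Q_k(\varphi_n)$ converge in the Hausdorff distance for each $k$. Two such
sequences have the same limit if these Hausdorff limits agree for each $k$.

Graphs are finite and simple, and have at least one node. In a graph $G=(V,E)$,
the {\it rank} $r_G(Z)$ of $Z\subseteq E$ is $|V|$ minus the number of components
of $(V,Z)$, and $\rho_G=r_G/|V|$ is the {\it normalized rank function} of the
cycle matroid. For $X,Y\subseteq V$, not necessarily disjoint, $e(X,Y)$ counts
the adjacent pairs $(x,y)\in X\times Y$. A set $D\subseteq V$ is
{\it dominating} if each node outside $D$ has a neighbor in $D$.

\subsection{Graph limits}

Only the following definitions are needed; see~\cite{Lbook} for background. A
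{\it graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$, and it
is {\it positive} if $W>0$ almost everywhere. For graphs $F$ and $G$, let
$t(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ takes all
edges to edges, and let
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\diff x.
\]
We write $G_n\to W$ if $t(F,G_n)\to t(F,W)$ for every graph $F$.

\subsection{Convergence in Hausdorff distance}

We use a standard compactness argument in the following form.

\begin{lem}\label{lem:haus}
Let $U_n$ $(n\in\bbZ_+)$ and $P_\eps$ $(\eps>0)$ be subsets of a compact metric
space, with every $U_n$ nonempty. Suppose that for each $\eps>0$,
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0em
\item $U_n\subseteq P_\eps$ for all large $n$, and \label{it:in}
\item $\limsup_{n\to\infty} d(x,U_n)\le\eps$ for every $x\in P_\eps$.
\label{it:near}
\end{enumerate}
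Then $U_n$ tends to $P=\bigcap_{\eps>0}\overline{P_\eps}$ in the Hausdorff
distance.
\end{lem}

\begin{proof}
By~\ref{it:in}, every accumulation point of a sequence of points $x_n\in U_n$
lies in $P$. By compactness, $P$ is nonempty and $\sup_{x\in U_n}d(x,P)\to0$.
The functions $d(\cdot,U_n)$ are $1$-Lipschitz, so~\ref{it:near} extends to
$\overline{P_\eps}$. Hence they tend to $0$ pointwise on the compact set $P$,
and therefore uniformly on $P$.
\end{proof}

\section{Finite linear spaces}
\label{sec:linear}

This section shows Lemma~\ref{lem:haus} at work in an easy case, and is not used
later. The result is~\cite[Theorem~4.1]{BBLTseq}. Both the pigeonhole step and
the use of direct sums appear there, but we do without crop-convergence and the
Matroid Sum Theorem.

\begin{thm}\label{thm:linear}
Let $\bbF$ be the field with $q$ elements, and let
$\rho_n(X)=\dim(\operatorname{span}X)/n$ for $X\subseteq\bbF^n$. Then
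$(\rho_n\colon n\in\bbZ_+)$ is quotient-convergent.
\end{thm}

\begin{proof}
Fix $k$, let $U_n=Q_k(\rho_n)$, and let $P_\eps$ consist of those
$\psi\in\bigcup_m U_m$ that satisfy $\psi(\{i\})\ge1-\eps$ for some color $i$.
In any $k$-coloring of $\bbF^n$ some color has at least $q^n/k$ vectors, and
these span a space of dimension at least $n-\log_q k$. This gives~\ref{it:in}.

For~\ref{it:near}, let $\psi=\rho_m/c$ with $\psi(\{i\})\ge1-\eps$. Take a direct
sum of $\lfloor n/m\rfloor$ copies of $\bbF^m$ inside $\bbF^n$, and let
$\theta=m\lfloor n/m\rfloor/n$. Color the nonzero vectors of each copy according
to $c$, give color $i$ to all other vectors, and let $\psi'$ be the quotient. If
$i\notin A$, then $\psi'(A)=\theta\psi(A)$. If $i\in A$, then both $\psi(A)$ and
$\psi'(A)$ lie between $\theta(1-\eps)$ and $1$. So
$\|\psi'-\psi\|\le\eps+1-\theta$, and $\theta\to1$ as $n\to\infty$.
\end{proof}

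\section{Cycle matroids of dense graphs}
\label{sec:dense}

We now turn to the main theorem.

\begin{thm}[{\cite[Theorem~5.2]{BBLTseq}}]\label{thm:main}
If $G_n\to W$ for a positive graphon $W$, then $(\rho_{G_n}\colon n\in\bbZ_+)$ is
quotient-convergent. Its limit is the same for all such sequences and all
positive graphons.
\end{thm}

Throughout this section we fix such a sequence, and write $V_n=V(G_n)$.

\subsection{Graphs tending to a positive graphon}

Positivity enters only through the next lemma. The lemma and its corollary
correspond to~\cite[Lemmas~5.7 and~5.5]{BBLTseq}, where they are proved using the
cut norm. The H\"older estimate below is a special case of Finner's
inequality~\cite{Finner}, familiar in this setting from~\cite{LZ}, and the
induction in the corollary is the usual one for locally dense graphs.

\begin{lem}\label{lem:dense}
For every $\eta>0$ there is a $\delta>0$ such that, for all large $n$, any two
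sets $X,Y\subseteq V_n$ of size at least $\eta|V_n|$ satisfy
$e(X,Y)\ge\delta|V_n|^2$.
\end{lem}

\begin{proof}
Let $U=1-W$. Since $0\le U<1$ almost everywhere, dominated convergence gives an
integer $s\ge1$ with $\int U^s<\eta^2/2$. Choose
$x_1,\dots,x_s,y_1,\dots,y_s\in V_n$ uniformly and independently, and let $p_n$
be the probability that no $x_i$ is adjacent to any $y_j$. By
inclusion--exclusion, $p_n=\sum_F(-1)^{|E(F)|}t(F,G_n)$, summed over the spanning
subgraphs $F$ of $K_{s,s}$. Hence $p_n\to t(K_{s,s},U)$, and by H\"older's
inequality,
\[
t(K_{s,s},U)=\int_{[0,1]^s}\Big(\int_0^1\prod_{i=1}^sU(x_i,y)\diff y\Big)^s\diff x
\le\int_{[0,1]^s}\prod_{i=1}^s\Big(\int_0^1U(x_i,y)^s\diff y\Big)\diff x
=\Big(\int U^s\Big)^s<\frac{\eta^{2s}}2.
\]
With probability at least $\eta^{2s}$, all $x_i$ lie in $X$ and all $y_j$ lie in
$Y$. In that case, either no $x_i$ is adjacent to any $y_j$, or one of the $s^2$
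pairs $(x_i,y_j)$ is counted by $e(X,Y)$. So
$\eta^{2s}\le p_n+s^2e(X,Y)/|V_n|^2$, and $\delta=\eta^{2s}/(2s^2)$ works for
large $n$.
\end{proof}

\begin{cor}\label{cor:clique}
Let $r\ge1$ and $\eta>0$. For all large $n$, every set $X\subseteq V_n$ of size at
least $\eta|V_n|$ contains a $K_r$. In particular, $|V_n|\to\infty$.
\end{cor}

\begin{proof}
The case $r=1$ is trivial. By Lemma~\ref{lem:dense} with $Y=X$, some node of $X$
has at least $\delta|V_n|$ neighbors in $X$. By induction, applied with $\delta$
in place of $\eta$, these neighbors contain a $K_{r-1}$.
\end{proof}

\subsection{Edge-colorings}

Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS} showed that in a red--blue
complete graph, a few nodes dominate almost all others in one color. We need a
crude version of this for $G_n$, and a greedy choice provides it.

\begin{lem}\label{lem:dom}
Let $\eps>0$. For all large $n$, however the edges of $G_n$ are colored red and
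blue, the red or the blue spanning subgraph has a dominating set of size at most
$\eps|V_n|$.
\end{lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:dense} with $\eta=\eps/2$. We grow a set $D$,
starting from $\emptyset$. At each stage, let $X$ be the set of nodes with no red
edge to $D$, and $Y$ the set of nodes with no blue edge to $D$. Then $D\cup X$ is
dominating in red, and $D\cup Y$ is dominating in blue.

Suppose that $|X|,|Y|\ge\eps|V_n|/2$. Then at least $\delta|V_n|^2/2$ adjacent
pairs in $X\times Y$ have the same color, say red, so some node has at least
$\delta|V_n|/2$ red neighbors in $X$. Adding this node to $D$ decreases $|X|+|Y|$
by at least $\delta|V_n|/2$. After at most $4/\delta$ steps we therefore have
$\min\{|X|,|Y|\}<\eps|V_n|/2$, while $|D|\le4/\delta\le\eps|V_n|/2$ for large $n$.
\end{proof}

Given an edge-colored graph, we call a set $S$ of nodes a {\it hub} if for any
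two nodes $u,v\notin S$, possibly equal, some color appears both on an edge from
$u$ to $S$ and on an edge from $v$ to $S$.

\begin{cor}\label{cor:hub}
Let $k\ge1$ and $\eps>0$. For all large $n$, every $k$-coloring of $E(G_n)$ has a
hub of size at most $\eps|V_n|$.
\end{cor}

\begin{proof}
For each $A\subseteq[k]$, regard the colors in $A$ as red and the others as blue,
and let $S_A$ be a dominating set of size at most $2^{-k}\eps|V_n|$ given by
Lemma~\ref{lem:dom}. We claim that $S=\bigcup_AS_A$ is a hub. Given
$u,v\notin S$, let $A$ be the set of colors on the edges from $u$ to $S$. For
this $A$, the node $u$ has no blue edge to $S_A$, so $S_A$ is dominating in red.
Thus $v$ has an edge to $S$ whose color is in $A$.
\end{proof}

A coloring with a small hub can be transferred to any graph that is almost
covered by copies of the colored graph. The copies need not be induced. The
construction is adapted from~\cite[Lemma~5.10]{BBLTseq}.

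\begin{lem}\label{lem:copy}
Let $c$ be a $k$-coloring of the edges of a graph $F$, with a hub of size at most
$\eps|V(F)|$. If node-disjoint copies of $F$ cover $\theta|V(G)|$ nodes of a graph
$G$, then $E(G)$ has a $k$-coloring $c'$ with
\[
\|\rho_G/c'-\rho_F/c\|\le\eps+1-\theta.
\]
\end{lem}

\begin{proof}
Color the edges of each copy according to $c$, and call these edges {\it old}.
Let $R$ consist of the hubs of the copies and the uncovered nodes, so that
$|R|\le(\eps+1-\theta)|V(G)|$. For $v\notin R$, let $L(v)$ be the set of colors
on the old edges from $v$ to $R$, and for $v\in R$, let $L(v)=[k]$. By the
definition of a hub, any two of these lists intersect. Define $c'$ by giving each
remaining edge $uv$ a color from $L(u)\cap L(v)$.

Write $\psi=\rho_F/c$ and $\psi'=\rho_G/c'$, and fix $A\subseteq[k]$. The old
edges with colors in $A$ form a spanning subgraph $H$ of rank
$\theta\psi(A)|V(G)|$. Each endpoint of a new edge with color in $A$ either lies
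in $R$, or is joined to $R$ by an edge of $H$. So these new edges can only merge
components of $H$ that meet $R$, and they raise the rank by at most $|R|$. Hence
\[
\theta\psi(A)\le\psi'(A)\le\theta\psi(A)+\eps+1-\theta,
\]
and the lemma follows because $0\le\psi(A)\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$. Let $P_\eps$ be the set of all quotients $\rho_F/c$, where $F$ is any
graph and $c$ is a $k$-coloring of $E(F)$ with a hub of size at most
$\eps|V(F)|$. We apply Lemma~\ref{lem:haus} to $U_n=Q_k(\rho_{G_n})$.
Condition~\ref{it:in} is Corollary~\ref{cor:hub}.

For~\ref{it:near}, fix $\rho_F/c\in P_\eps$, and take a maximal family of
node-disjoint copies of $F$ in $G_n$. The uncovered nodes contain no
$K_{|V(F)|}$, so by Corollary~\ref{cor:clique} the covered fraction $\theta_n$
tends to $1$. Lemma~\ref{lem:copy} gives
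$d(\rho_F/c,U_n)\le\eps+1-\theta_n$, as required.

Thus $Q_k(\rho_{G_n})$ tends to $\bQ_k=\bigcap_{\eps>0}\overline{P_\eps}$, a set
whose definition involves neither the sequence nor $W$.
\end{proof}

\begin{rem}\label{rem:cone}
A description of the limit is asked for in~\cite[Remark~5.12]{BBLTseq}. We do not
construct a limiting setfunction, but the sets $\bQ_k$ have a simple form. Take a
$k$-edge-colored graph on $m$ nodes, together with pairwise intersecting nonempty
lists $L(v)\subseteq[k]$. Add an apex, and join it to each node $v$ by parallel
edges, one of each color in $L(v)$. Call this multigraph a {\it cone}. Its
{\it profile} assigns to $A\subseteq[k]$ the rank of the edges with colors in
$A$, divided by $m$. Then {\it $\bQ_k$ is the closure of the set of profiles of
cones.}

Indeed, let $S$ be a hub for $(F,c)$ with $|S|\le\eps|V(F)|$ and $\eps<1$. Shrink
$S$ to a point, and discard loops and repeated edges of the same color. This
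gives a cone with $m=|V(F)|-|S|$ and lowers each rank by at most $|S|$, so the
profile is within $\eps$ of $\rho_F/c$. Conversely, glue $a$ copies of a cone at
the apex, and split the apex into $k$ nodes, the $i$-th of which keeps the edges
of color $i$. The result is a simple graph on $am+k$ nodes with a hub of size
$k$. Splitting changes each rank by less than $k$, so the quotient of this graph
tends to the profile as $a\to\infty$. Hence the profile lies in every
$\overline{P_\eps}$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BBLTconv}
K.~B\'erczi, M.~Borb\'enyi, L.~Lov\'asz, and L.~M. T\'oth.
\newblock Quotient-convergence of submodular setfunctions.
\newblock arXiv:2406.08942, 2024.

\bibitem{BBLTseq}
K.~B\'erczi, M.~Borb\'enyi, L.~Lov\'asz, and L.~M. T\'oth.
\newblock Convergent sequences of combinatorial submodular setfunctions.
\newblock arXiv:2507.15105, 2025.

\bibitem{BBLTgraphing}
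K.~B\'erczi, M.~Borb\'enyi, L.~Lov\'asz, and L.~M. T\'oth.
\newblock Cycle matroids of graphings: From convergence to duality.
\newblock {\em Journal of Combinatorial Theory, Series B}, 178:118--144, 2026.

\bibitem{EFGS}
P.~Erd\H{o}s, R.~J. Faudree, A.~Gy\'arf\'as, and R.~H. Schelp.
\newblock Domination in colored complete graphs.
\newblock {\em Journal of Graph Theory}, 13(6):713--718, 1989.

\bibitem{Finner}
H.~Finner.
\newblock A generalization of H\"older's inequality and some probability
inequalities.
\newblock {\em Annals of Probability}, 20(4):1893--1901, 1992.

\bibitem{Lbook}
L.~Lov\'asz.
\newblock {\em Large Networks and Graph Limits}.
\newblock American Mathematical Society, 2012.

\bibitem{LZ}
E.~Lubetzky and Y.~Zhao.
\newblock On replica symmetry of large deviations in random graphs.
\newblock {\em Random Structures \& Algorithms}, 47(1):109--146, 2015.

\end{thebibliography}

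\end{document}
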